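\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dd}{\mathop{}\!{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\mean}{\langle}{\rangle}

\title[Magnetic bound states in convex sectors]
  {An elementary proof that every convex sector\\ has a magnetic bound state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 35J10, 81Q10}
\keywords{Magnetic Neumann Laplacian, sector, bound state, de Gennes constant}

\begin{document}

\begin{abstract}
Kachmar and Sundqvist proved that the Neumann Laplacian with unit magnetic field
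has an eigenvalue below the de Gennes constant $\Theta_0$ in every sector of
opening $0<\alpha<\pi$. We give a simpler proof, in which one energy computation
covers all openings. It uses no earlier existence result for bound states, no
limiting procedure, and no computed values of spectral constants: the only
numerical input is $\pi<16/5$. It also yields an explicit lower bound for the
distance from the eigenvalue to $\Theta_0$.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $0<\alpha<\pi$ and
\[
  \Omega_\alpha=\{(x,y)\in\R^2 \mid \abs{y}<x\tan(\alpha/2)\},
  \qquad
  \A_0(x,y)=\tfrac12(-y,x).
\]
The magnetic Neumann Laplacian $H_\alpha$ is defined by the closed form
\[
  q_\alpha[u]=\int_{\Omega_\alpha}\abs{(-i\nabla+\A_0)u}^2\dd x\dd y,
\]
whose domain consists of all $u\in L^2(\Omega_\alpha)$ for which
$(-i\nabla+\A_0)u$ is square integrable. Denote the bottom of its spectrum by
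$\lambda(\alpha)$. Bonnaillie~\cite{Bon} showed that
\begin{equation}\label{eq:ess}
  \inf\sigma_{\mathrm{ess}}(H_\alpha)=\Theta_0,
\end{equation}
where $\Theta_0$ is the de Gennes constant of Section~\ref{sec:dG}. Our purpose is
to give a short proof of the following result.

\begin{theorem}[Kachmar--Sundqvist~\cite{KS}]\label{thm:main}
If $0<\alpha<\pi$, then $\lambda(\alpha)<\Theta_0$. In particular,
$\lambda(\alpha)$ belongs to the discrete spectrum of $H_\alpha$.
\end{theorem}

\begin{remark}
The second assertion follows from the first and~\eqref{eq:ess}. We make no other
use of~\eqref{eq:ess}.
\end{remark}

The inequality in Theorem~\ref{thm:main} is the hypothesis under which
superconductivity is known to set in at the corners of a sample~\cite{BF}. It was
obtained for the right angle by Jadallah~\cite{Jad} and Pan~\cite{Pan}, for acute
angles by Bonnaillie~\cite{Bon}, and for $\alpha<0.595\pi$, partly with computer
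assistance, by Exner, Lotoreichik, and P\'erez-Obiol~\cite{ELP}.
Bonnaillie-No\"el, Fournais, Kachmar, and Raymond~\cite{BFKR} treated $\alpha$
close to $\pi$. They reflect a de Gennes state across the bisector and correct its
phase, an idea they attribute to Correggi and Giacomelli~\cite{CG}.

Kachmar and Sundqvist~\cite{KS} reached all of $[\pi/2,\pi)$ with a phase
correction that decays exponentially away from the bisector. They compute the
limit of the energy defect as a damping parameter tends to zero, and determine its
sign from the computer-assisted enclosures of three constants in~\cite{BN}. For
acute angles they rely on~\cite{ELP}.

We keep the reflection, and the exponential form of the correction and of the
damping, from~\cite{BFKR,KS}. The simplification has three sources.
\begin{enumerate}
  \item The correction is a single product $F(t)e^{-az}$, where $t$ is the
  distance to the boundary and $z$ is the tangential distance to the bisector. Its
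  cost is kept low by using a free constant in the phase to give $F$ mean zero.
  \item The damping is also a function of $z$, so all integrals factorize and no
  limit is needed. With the correction switched off, the same formula settles the
  acute angles.
  \item Only one inequality between constants remains. It follows from a Gaussian
  trial function and the fact that the de Gennes ground state decreases near the
  origin.
\end{enumerate}
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:appl} records the
explicit bounds that come with it.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The de Gennes ground state and its moments}\label{sec:dG}

Let $\mu(\xi)$ be the first Neumann eigenvalue of $-d^2/dt^2+(t-\xi)^2$ on $\R_+$,
and let $\Theta_0=\inf_{\xi\in\R}\mu(\xi)$. We use the following classical
facts~\cite[Section~3.2]{FH}. The infimum is attained at a point $\xi_0>0$, one
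has $\Theta_0=\xi_0^2$, and the positive normalized ground state $\varphi_0$ at
$\xi_0$ is a Schwartz function on $[0,\infty)$. Thus
\begin{equation}\label{eq:ode}
  \varphi_0''=t(t-2\xi_0)\varphi_0,\qquad \varphi_0'(0)=0 .
\end{equation}
We abbreviate
\[
  \tau=t-\xi_0,\qquad
  C_1=\frac{\varphi_0(0)^2}{3},\qquad
  \mean{g}=\int_0^\infty g(t)\varphi_0(t)^2\dd t .
\]
The next identities are well known~\cite{FH}. We include their short derivation.

\begin{lemma}\label{lem:moments}
One has
\[
  \mean{\tau}=0,\quad
  \mean{\tau^2}=\frac{\Theta_0}{2},\quad
  \mean{\tau^3}=\frac{C_1}{2},\quad
  \mean{\tau^4}=\frac38(1+\Theta_0^2-3\xi_0C_1).
\]
\end{lemma}

\begin{proof}
Put $\rho=\varphi_0^2$ and $W=t(t-2\xi_0)=\tau^2-\Theta_0$. By~\eqref{eq:ode},
$\rho'''=4W\rho'+4\tau\rho$, and $W$, $\rho'$, $\rho''$ vanish at $t=0$.
Multiplying by a polynomial $p(t)$ and integrating by parts gives
$\mean{4Wp'+4\tau p-p'''}=3C_1p''(0)$. Take $p=1,\tau,\tau^2,\tau^3$.
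\end{proof}

Our phase correction is built from $F(t)=\frac12(\tau^2-\mean{\tau^2})$. It
satisfies $F'=\tau$ and, by Lemma~\ref{lem:moments},
\begin{equation}\label{eq:F}
  F=\frac{t^2}{2}-\xi_0t+\frac{\Theta_0}{4},\qquad
  \mean{\tau F}=\frac{C_1}{4},\qquad
  \mean{F^2}=\frac{3+\Theta_0^2-9\xi_0C_1}{32}.
\end{equation}

\subsection{Coordinates and the trial state}\label{sec:trial}

For $c>0$, consider the sector
\[
  S_c=\{(s,t)\in\R^2\mid t>0,\ z>0\},\qquad z=s-ct,
\]
whose opening has cotangent $c$. We equip it with the potential
$\A_0=\frac12(-t,s)$. Rotations about the origin preserve $\A_0$, so they
preserve the magnetic energy.

Fix $a=4/(3\xi_0)$. For $\epsilon>0$ and $b\geq0$, define $u=fe^{i\Phi}$ on $S_c$
by
\begin{equation}\label{eq:trial}
  f=e^{-\epsilon z}\varphi_0(t),\qquad
  \Phi=\xi_0s-\frac{st}{2}+b\Bigl(F(t)e^{-az}-\frac{\Theta_0}{4}\Bigr),
\end{equation}
and let $\mathcal R(c,b,\epsilon)$ be its Rayleigh quotient on $S_c$. We claim
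that
\begin{align}
  \lambda(\alpha)&\leq\mathcal R(c,0,\epsilon)
  &&\text{if } 0<\alpha<\pi/2 \text{ and } c=\cot\alpha,
  \label{eq:one-side}\\
  \lambda(\alpha)&\leq\mathcal R(c,c,\epsilon)
  &&\text{if } \pi/2\leq\alpha<\pi \text{ and } c=\cot(\alpha/2).
  \label{eq:two-sides}
\end{align}
In the first case, the rotation by $\alpha/2$ maps $\Omega_\alpha$ onto $S_c$,
and~\eqref{eq:one-side} is the variational principle.

In the second case, the same rotation maps $\Omega_\alpha\cap\{y<0\}$ onto $S_c$,
and the bisector $y=0$ onto the ray $z=0$. On that ray $s=ct$,
so~\eqref{eq:F} gives
\[
  \Phi=(b-c)\Bigl(\frac{t^2}{2}-\xi_0t\Bigr),
\]
which vanishes for $b=c$. Extend $f$ evenly and $\Phi$ oddly in $y$. The resulting
function $u$ is continuous and piecewise smooth on $\Omega_\alpha$. Both
$\abs{u}^2$ and
\[
  \abs{(-i\nabla+\A_0)u}^2
  =\abs{\nabla f}^2+f^2\bigl[(\Phi_x-y/2)^2+(\Phi_y+x/2)^2\bigr]
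\]
are even in $y$. Hence the extension lies in the form domain and has the same
Rayleigh quotient, which proves~\eqref{eq:two-sides}.

\subsection{The energy of the trial state}

\begin{proposition}\label{prop:energy}
For $c>0$, $b\geq0$, and $\epsilon>0$,
\begin{equation}\label{eq:energy}
  \mathcal R(c,b,\epsilon)
  \leq\Theta_0+(1+c^2)\epsilon^2-(3c-b)C_1\epsilon+2b^2K(c)\epsilon,
\end{equation}
where
\[
  K(c)=\frac{1+c^2}{2}\,a\mean{F^2}+\frac{\Theta_0}{4a}+\frac{cC_1}{4}.
\]
\end{proposition}

\begin{proof}
The energy density is $\abs{\nabla f}^2+f^2\abs{\nabla\Phi+\A_0}^2$, and in the
coordinates $(s,t)$,
\begin{align*}
  \nabla f&=e^{-\epsilon z}
    \bigl(-\epsilon\varphi_0,\ \varphi_0'+c\epsilon\varphi_0\bigr),\\
  \nabla\Phi+\A_0&=\bigl(-\tau-abFe^{-az},\ b(\tau+acF)e^{-az}\bigr).
\end{align*}
In the variables $(z,t)$ the sector is $\R_+\times\R_+$, and
$\dd s\dd t=\dd z\dd t$. Integrate the density in $t$ at fixed $z$. We have
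$\norm{\varphi_0'}^2+\mean{\tau^2}=\Theta_0$ and
$2\int_0^\infty\varphi_0\varphi_0'\dd t=-3C_1$, so by~\eqref{eq:F} the result is
\[
  e^{-2\epsilon z}\bigl[\Theta_0+(1+c^2)\epsilon^2-3cC_1\epsilon+r(z)\bigr],
\]
with
\[
  r(z)=\frac{abC_1}{2}e^{-az}
  +b^2\Bigl((1+c^2)a^2\mean{F^2}+\frac{\Theta_0}{2}+\frac{acC_1}{2}\Bigr)e^{-2az}.
\]
Since $r\geq0$,
\[
  \int_0^\infty e^{-2\epsilon z}r(z)\dd z
  \leq\int_0^\infty r(z)\dd z=\frac{bC_1}{2}+b^2K(c).
\]
Integrating in $z$ and dividing by $\norm{u}^2=1/(2\epsilon)$
gives~\eqref{eq:energy}.
\end{proof}

\subsection{The remaining inequality}

\begin{lemma}\label{lem:K}
One has $K(1)<C_1$.
\end{lemma}

\begin{proof}
Put $m=\xi_0\varphi_0(0)^2=3\xi_0C_1$ and $\theta=\Theta_0^2$. By~\eqref{eq:F} and
the choice of $a$,
\begin{equation}\label{eq:goal}
  48\xi_0\bigl(C_1-K(1)\bigr)=18m-6-11\theta .
\end{equation}

We bound $\theta$ from above by the textbook Gaussian estimate~\cite{Tin}. Testing
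$\mu(\xi)$ at $\xi=(\pi\gamma)^{-1/2}$ with $e^{-\gamma t^2/2}$ gives
$\Theta_0\leq\frac\gamma2+\frac1{2\gamma}(1-\frac2\pi)$ for every $\gamma>0$.
Optimizing in $\gamma$ and using $\pi<16/5$, we get
\[
  \theta\leq1-\frac2\pi<\frac38 .
\]

Next we bound $m$ from below. By~\eqref{eq:ode}, $\varphi_0$ is concave on
$[0,2\xi_0]$ and $\varphi_0'(0)=0$, so $\varphi_0\leq\varphi_0(0)$ on that
interval. For odd $n$ it follows that
\[
  \mean{(\xi_0-\tau)^n}\leq\varphi_0(0)^2\int_0^{2\xi_0}(2\xi_0-t)^n\dd t .
\]
By Lemma~\ref{lem:moments}, the cases $n=1$ and $n=3$ read
$\xi_0\leq2\xi_0^2\varphi_0(0)^2$ and
$\frac52\xi_0^3-\frac12C_1\leq4\xi_0^4\varphi_0(0)^2$. Equivalently,
\[
  2m\geq1,\qquad (1+24\theta)m\geq15\theta .
\]
If $\theta<3/11$, the first bound makes~\eqref{eq:goal} positive. If
$3/11\leq\theta<3/8$, the second gives
\[
  (1+24\theta)(18m-6-11\theta)\geq(33\theta-2)(3-8\theta)>0 .
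  \qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. For $0<\alpha<\pi/2$ and
$c=\cot\alpha$, inequalities~\eqref{eq:one-side} and~\eqref{eq:energy} give
\begin{equation}\label{eq:acute}
  \lambda(\alpha)\leq\Theta_0-3cC_1\epsilon+(1+c^2)\epsilon^2 .
\end{equation}
For $\pi/2\leq\alpha<\pi$ we have $c=\cot(\alpha/2)\in(0,1]$, so $K(c)\leq K(1)$.
Then~\eqref{eq:two-sides} and~\eqref{eq:energy} give
\begin{equation}\label{eq:obtuse}
  \lambda(\alpha)\leq\Theta_0-2c\bigl(C_1-cK(1)\bigr)\epsilon+(1+c^2)\epsilon^2,
\end{equation}
and $C_1-cK(1)>0$ by Lemma~\ref{lem:K}. In both cases the right-hand side is less
than $\Theta_0$ for small $\epsilon>0$. \qed

\begin{remark}
The bounds $\xi_0>3/4$, $C_1>1/4$, and $\Theta_0<3/5$ used in~\cite{KS} also show
at once that~\eqref{eq:goal} is positive. A reader who accepts them can skip the
rest of the proof of Lemma~\ref{lem:K}.
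\end{remark}

\begin{remark}
For $b=0$, the function~\eqref{eq:trial} is a damped half-plane state attached to
one side of the sector. States of this kind are familiar from the work on acute
and right angles~\cite{Bon,Pan}, and we claim no novelty for that case.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{An explicit spectral gap}

The limiting argument of~\cite{KS} does not estimate $\Theta_0-\lambda(\alpha)$;
see Remark~2.3 there. Since~\eqref{eq:acute} and~\eqref{eq:obtuse} hold for every
$\epsilon>0$, we may minimize in $\epsilon$ and obtain
\begin{align}
  \Theta_0-\lambda(\alpha)&\geq\tfrac94C_1^2\cos^2\alpha,
  &&0<\alpha<\pi/2,\notag\\
  \Theta_0-\lambda(\alpha)&\geq
    \bigl(C_1-K(1)\cot(\alpha/2)\bigr)^2\cos^2(\alpha/2),
  &&\pi/2\leq\alpha<\pi.\label{eq:gap}
\end{align}

\subsection{Almost flat corners}

Let $0<\delta\leq\pi/2$. By~\eqref{eq:gap} and Lemma~\ref{lem:K},
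\[
  \lambda(\pi-\delta)
  <\Theta_0-C_1^2\sin^2(\delta/2)\bigl(1-\tan(\delta/2)\bigr)^2 .
\]
As $\delta\to0$, the right-hand side is $\Theta_0-C_1^2\delta^2/4+O(\delta^3)$.
This recovers the upper bound in~\cite[Theorem~1.1]{BFKR}, with the same constant
and an explicit remainder.

\end{document}
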